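# Betti numbers of Gorenstein algebras whose Macaulay dual generator has collinear support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibata, and independently Di Gennaro and Miró-Roig, determined the binomials whose annihilator is a complete intersection. We compute the minimal generators and all multigraded Betti numbers in the remaining cases, in any number of variables and over any field. More generally, we do this for polynomials with arbitrarily many terms whose exponent vectors lie on a line, and we classify the complete intersections among them. In the homogeneous case, all these algebras are doublings of zero-dimensional schemes.

## 1. Introduction

Let $K$ be any field. Lower-case variables act on the corresponding upper-case variables by contraction. For a polynomial $F\ne0$ put $A_F=R/\operatorname{Ann}F$, where $R$ is the ring of lower-case polynomials.

### Previous results

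- Shibata [Sh] characterized the binomials $F$ for which $A_F$ is a complete intersection. In that case he found $\operatorname{Ann}F$, and he proved the strong Lefschetz property for homogeneous $F$ in characteristic $0$. Di Gennaro and Miró-Roig [DM] independently treated homogeneous binomials, and asked for such results beyond monomials and binomials.
- For homogeneous binomials in three variables, Altafi et al. [A1] found the minimal generators (at most seven) and the graded Betti numbers, and proved that $A_F$ is a doubling.
- Betti numbers and doublings of connected sums over $K$ are treated in [A3]. This covers homogeneous binomials whose two terms are coprime.

For general binomials in four or more variables, doubling, the number of generators and the minimal free resolution are posed as Open Problems (4) and (5) in [A2]. We settle the doubling problem, and we determine the minimal generators and all graded free modules of the minimal resolution. We do not write down the higher differentials.

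### Notation

Vectors are compared componentwise, $\mathbf 1=(1,\dots,1)$, $[m]=\{1,\dots,m\}$ and $k_+=\max(k,0)$. A condition in square brackets equals $1$ if it holds and $0$ otherwise.

Let $\Gamma$ be a quotient of the group of Laurent monomials of $R$ in which all monomials of $F$ become equal. For a $\Gamma$-graded module $M$ of finite length supported at the origin, put
$$\mathcal B(M)=\sum_{k,\gamma}\dim_K\operatorname{Tor}^R_k(M,K)_\gamma\;\gamma\,t^k\in\mathbb Z[\Gamma][t].$$
Setting the variables of $R$ equal to $1$ in $\mathcal B(A_F)$ gives the total Betti polynomial $\beta_F(t)$. Its coefficient of $t$ is the minimal number $\mu(F)$ of generators of $\operatorname{Ann}F$ at the origin. Thus $A_F$ is a complete intersection if and only if $\mu(F)=\dim R$.

Fix variables $x=(x_1,\dots,x_m)$ and vectors $b\in\mathbb Z_{>0}^m$, $a\in\mathbb N^m$ with $a\not\ge b$. Put $u=x^b$, $\xi=x^{a+\mathbf 1}$ and $P_0=(1)$. For $i\ge1$ put
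$$P_i=\big(x_h^{a_h+1+(i-1)b_h}:h\in[m]\big),\qquad E_i=\sum_{\emptyset\ne S\subsetneq[m]}t^{|S|}\prod_{h\in S}x_h^{a_h+1+(i-1)b_h}.$$
Let $E=(1+t)^m-1-t^m$. For a second set of data $y=(y_1,\dots,y_n)$, $e\in\mathbb Z_{>0}^n$, $c\in\mathbb N^n$ with $c\not\ge e$, the corresponding objects are $v=y^e$, $\eta=y^{c+\mathbf 1}$, $Q_j$, $E'_j$ and $E'$.

### New results

The first theorem describes the effect of substituting a monomial for a variable in an arbitrary dual generator.

**Theorem A.** *Let $m\ge2$, $0\neq H\in K[U,Z_1,\dots,Z_n]$ and $F=X^aH(X^b,Z)$. Put $I_i=\operatorname{Ann}H:u^i\subset K[u,z]$ and $M_i=I_i/(I_{i-1}+uI_{i+1})$. Then*
$$\mathcal B(A_F)=\mathcal B(A_H/uA_H)+\sum_{i\ge1}E_i\,\mathcal B(M_i)+t^m\xi\,\mathcal B(0:_{A_H}u),$$
*where the Betti polynomials on the right are taken over $K[z]$. In particular, $A_F$ is a complete intersection if and only if $A_H/uA_H$ is one and all Jordan blocks of $u$ on $A_H$ have the same size.*

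Now suppose that $F$ has *collinear support*, meaning that its exponent vectors lie on a line. Every binomial has this property.

A variable having the same exponent $k$ in all terms only tensors $A_F$ with $K[z]/(z^{k+1})$, so we discard it. If one term of $F$ is divisible by all the others, then $\operatorname{Ann}F$ is the annihilator of that term. In every other case we can write
$$F=X^aY^c\,H(X^b,Y^e),\qquad m\ge n\ge1,\tag{1}$$
where $H(U,V)$ is a nonzero binary form, of degree $D$ say. The conditions $a\not\ge b$ and $c\not\ge e$ are arranged by absorbing powers of $U$ and $V$ into $H$. If $m=n=1$, then $A_F$ is Gorenstein of codimension at most two, hence a complete intersection.

We take $\Gamma$ to be the group of Laurent monomials modulo $x^b=y^e$, and write $s$ for the common class of $u$ and $v$. Let $I=\operatorname{Ann}H\subset K[u,v]$.

**Definition.** A *short relation* is a nonzero form $\rho=u^iv^jw\in I$, with $w$ coprime to $uv$ and of degree $r$, such that no proper divisor of $\rho$ lies in $I$ and
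$$g:=D+2-i-j-2r\ge1.$$
Let $\mathcal R$ be the set of short relations up to scalars. The letters $i,j,w,r,g$ always refer to the relation under consideration.

The set $\mathcal R$ is finite, and Lemma 3 shows how to find it by linear algebra. Let $\nu_x$, $\nu_y$, $\nu$ count its elements with $i>0=j$, with $j>0=i$, and with $i,j>0$, respectively.

Let $d$ be the least degree of a form $f_0\in I$ not divisible by $u$. If $f_0$ can be chosen divisible by $v$, choose it so and put $\kappa=0$. Otherwise put $\kappa=1$.

**Theorem B.** *Let $F$ be as in (1).*

**(i)** *Suppose $m,n\ge2$. Then $\operatorname{Ann}F$ is minimally generated by the evident generators of the ideals $P_iQ_jw$, for $\rho\in\mathcal R$ with $(i,j)\ne(0,0)$, together with $f_0$ if $\kappa=1$. Thus*
$$\mu(F)=\kappa+m\nu_x+n\nu_y+mn\nu .$$
*Moreover*
$$\begin{aligned}\mathcal B(A_F)={}&1+t^{m+n}\xi\eta s^D+\kappa\big(ts^d+t^{m+n-1}\xi\eta s^{D-d}\big)\\&+(1-\kappa)\big(t^n\eta s^{d-1}+t^m\xi s^{D+1-d}\big)+\sum_{\rho\in\mathcal R}s^r\mathcal B_\rho ,\end{aligned}\tag{2}$$
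*where $\mathcal B_\rho=0$ if $i=j=0$, and otherwise*
$$\begin{aligned}
\mathcal B_\rho&=E_i\,(1+t^n\eta s^{g-1}+E'_g)&&(i>0=j),\\
\mathcal B_\rho&=E'_j\,(1+t^m\xi s^{g-1})&&(j>0=i),\\
\mathcal B_\rho&=E_i\big((t^{-1}+ts^g)E'_j+E'_{j+g}+[j>g]\,s^gE'_{j-g}\big)\\
&\quad+[j\le g]\,E_i(ts^g+t^{n-1}\eta s^{j-1})+[i\le g]\,E'_j(ts^g+t^{m-1}\xi s^{i-1})&&(i,j>0).
\end{aligned}$$
*The total Betti numbers are given by*
$$\begin{aligned}\beta_F(t)={}&1+t^{m+n}+\kappa(t+t^{m+n-1})+(1-\kappa)(t^m+t^n+EE')+\nu\,t^{-1}(1+t)^2EE'\\
&+E\big(\nu_x(1+t^n)+(\nu_x-1+\kappa)(t+t^{n-1})\big)\\&+E'\big(\nu_y(1+t^m)+(\nu_y-1+\kappa)(t+t^{m-1})\big).\end{aligned}\tag{3}$$

**(ii)** *Suppose $m\ge2$ and $n=1$. For $\rho\in\mathcal R$ put*
$$(\theta,\theta')=\begin{cases}(0,\;c+1+(g-1)e)&\text{if }j=0,\\ (c+1+(j-1)e,\;ge)&\text{if }j>0.\end{cases}$$
*Let $\mathcal R'$ consist of the $\rho$ with $i>0$ and $\theta<\theta'$. Put $(f,d')=(f_0,de)$ if $\kappa=1$, and $(f,d')=(y^{c+1}f_0/v,\ c+1+(d-1)e)$ if $\kappa=0$. Then $\operatorname{Ann}F$ is minimally generated by $f$ and the evident generators of $P_i\,y^\theta w$ for $\rho\in\mathcal R'$. Thus $\mu(F)=1+m|\mathcal R'|$. Moreover*
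$$\mathcal B(A_F)=(1+ty^{d'})(1+t^m\xi\eta s^Dy^{-d'})+\sum_{\rho\in\mathcal R'}s^rE_i\,(y^\theta+ty^{\theta'}).$$

For binomials all these data are explicit.

**Corollary C.** *Let $F=X^{a+pb}Y^{c+qe}(X^b-\zeta Y^e)$ with $p,q\ge0$ and $\zeta\ne0$. Put $w_r=\sum_{k=0}^r\zeta^ku^kv^{r-k}$. Then $D=p+q+1$, $\kappa=[p=q]$ and $d=q+1+[p>q]$, and $\mathcal R$ consists of*
$$u^{p+2},\qquad v^{q+2},\qquad u^{p+1-r}v^{q+1-r}w_r\quad(0\le r\le\min(p,q)+1).$$
*If $m,n\ge2$, then*
$$\operatorname{Ann}F=P_{p+2}+Q_{q+2}+\sum_{r=0}^{\min(p,q)+1}P_{p+1-r}\,Q_{q+1-r}\,w_r,$$
$$\mu(F)=m+n+mn(\min(p,q)+1)+[p=q]+m[p>q]+n[p<q].$$
*If $m\ge2$ and $n=1$, then $\beta_F(t)=(1+t)(1+t^m+|\mathcal R'|E)$, where*
$$|\mathcal R'|=1+[p>q]+[p\ge q\text{ and }c+1<e].$$

Shibata's criterion $c+qe+1\ge(p+1)e$ is exactly the condition $|\mathcal R'|=1$. From four variables on, $\mu(F)$ is unbounded: for $F=(X_1X_2Y_1Y_2)^p(X_1X_2-Y_1Y_2)$ it equals $4p+9$.

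The next result extends the classification in [Sh, DM] to any number of terms.

**Corollary D.** *Let $F$ be as in (1), with at least two terms and $m\ge2$. If $n\ge2$, then $A_F$ is not a complete intersection. If $n=1$, scale $F$ and write*
$$F=X^{a+\ell b}\,Y^\gamma\,\varphi(Y^e/X^b),\qquad\varphi\in K[\tau],\quad\varphi(0)=1,\qquad 1/\varphi=\sum_k\psi_k\tau^k .$$
*Then $A_F$ is a complete intersection if and only if $\psi_k=0$ for all $k$ with $(\gamma+1)/e<k\le\ell$. In that case*
$$\operatorname{Ann}F=P_{\ell+1}+\Big(\sum_{0\le k\le(\gamma+1)/e}\psi_k\,u^ky^{\gamma+1-ke}\Big).$$
*In characteristic $0$, every complete intersection $A_F$ with $F$ homogeneous of collinear support has the strong Lefschetz property.*

A standard graded algebra $A_F$ is a *doubling* if there is an exact sequence
$$0\to\omega_{R/J}(-\deg F)\to R/J\to A_F\to0$$
with $R/J$ graded, Cohen–Macaulay of dimension one, and generically Gorenstein.

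**Theorem E.** *If $F$ is homogeneous and either is as in Theorem A or has collinear support, then $A_F$ is a doubling. In particular this holds for every homogeneous binomial.*

Several ideas below have known origins. The nonzero $M_i$ are the central simple modules of Harima and Watanabe [HW2]. Lemma 2 adapts the usual multigraded Koszul computation for monomial ideals [MS, Ch. 1]. Lemma 3 is a version of the block structure of the Padé table [Gr]. The scheme in Theorem E is the apolar scheme obtained by dehomogenization, as in [BR].

## 2. Ladders and their Koszul complexes

Let $T=K[z]$, and write $N\langle\gamma\rangle$ for $N$ with all degrees multiplied by $\gamma$. A *ladder* is a sequence $(N_i)_{i\ge0}$ of $\Gamma$-graded $T$-modules with $T$-linear maps
$$\pi:N_i\to N_{i+1},\qquad\iota:N_{i+1}\to N_i,$$
such that $\pi$ preserves degrees, $\iota$ has degree $u$, and $\pi\iota=\iota\pi$ on $N_i$ for $i\ge1$.

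For $\alpha\in\mathbb Z^m$ put
$$\lambda(\alpha)=\min\{i\in\mathbb Z:\alpha+ib\ge0\},\qquad\varepsilon(\alpha)=\min\{i\in\mathbb Z:\alpha\le a+ib\}.$$
Call $\alpha$ *reduced* if $\lambda(\alpha)=0$, that is, if $\alpha\ge0$ and $\alpha\not\ge b$. Each class in $\mathbb Z^m/\mathbb Zb$ has exactly one reduced representative. The number $\lambda(\alpha)+\varepsilon(\alpha)$ depends only on the class, and it is nonnegative because $a\not\ge b$. Define
$$\Phi N=\bigoplus_{\alpha\text{ reduced}}N_{\varepsilon(\alpha)}\langle x^\alpha\rangle .$$
Let $\mathbf 1_W$ be the indicator vector of $W\subset[m]$, and put $\alpha'=\alpha+\mathbf 1_{\{h\}}$. Let $x_h$ map the summand of class $\alpha$ to the summand of class $\alpha'$ by
$$\iota^{\lambda(\alpha)-\lambda(\alpha')}\,\pi^{\varepsilon(\alpha')-\varepsilon(\alpha)}.$$
The relation $\pi\iota=\iota\pi$ shows that these operators commute. So $\Phi$ is an exact functor from ladders to $T[x]$-modules.

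The constant ladder $T[u]$, with $\pi=1$ and $\iota=u$, gives $T[x]=\bigoplus_\alpha x^\alpha T[u]$. A chain of ideals $I_0\subset I_1\subset\cdots$ of $T[u]$ with $uI_{i+1}\subset I_i$ is a subladder. Since $P_i$ is spanned by the monomials $x^\alpha$ with $\varepsilon(\alpha)\ge i$, and $\varepsilon(\alpha+b)=\varepsilon(\alpha)+1$, we have
$$\Phi(I_\bullet)=\bigoplus_{\alpha\text{ reduced}} x^\alpha I_{\varepsilon(\alpha)}=\sum_iP_iI_i .$$

**Lemma 1.** *Let $m\ge1$, $F=X^aH(X^b,Z)$ and $I_i=\operatorname{Ann}H:u^i$. Then $\operatorname{Ann}F=\Phi(I_\bullet)$.*

*Proof.* For reduced $\alpha$ and $f\in T[u]$, a check on monomials gives
$$x^\alpha f\circ F=X^{a-\alpha+\varepsilon(\alpha)b}\,\big(u^{\varepsilon(\alpha)}f\circ H\big)(X^b,Z).$$
Different $\alpha$ give $X$-exponents in different classes modulo $b$, so there is no cancellation between them. ∎

A ladder determines the following complexes:
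$$\begin{aligned}
C_0&:\ N_1\langle u\rangle\xrightarrow{\ \iota\ }N_0&&\text{in homological degrees }1,0;\\
C_\infty&:\ N_0\langle\xi\rangle\xrightarrow{\ \pi\ }N_1\langle\xi\rangle&&\text{in degrees }m,m-1;\\
C_i&:\ N_i\langle u\rangle\xrightarrow{(\iota,\pi)}N_{i-1}\oplus N_{i+1}\langle u\rangle\xrightarrow{\pi-\iota}N_i&&\text{in degrees }1,0,-1\quad(i\ge1).
\end{aligned}$$

**Lemma 2.** *Let $m\ge2$. As a complex of graded $T$-modules, the Koszul complex of $x$ on $\Phi N$ is quasi-isomorphic to the direct sum of $C_0$, $C_\infty$ and the following complexes: for each $i\ge1$ and each summand $t^{|S|}x^\alpha$ in the definition of $E_i$, one copy of $C_i\langle x^\alpha\rangle$ with homological degrees raised by $|S|$.*

*Proof.* The Koszul complex splits into strands indexed by $\mathbb Z^m/\mathbb Zb$. Fix a reduced $\alpha$ and let $i=\varepsilon(\alpha)$. Its strand is the total complex of a commutative cube. The vertex $W\subset[m]$ lies in homological degree $|W|$ and carries
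$$N_{\lambda(\alpha-\mathbf 1_W)+\varepsilon(\alpha-\mathbf 1_W)}\big\langle x^\alpha u^{\lambda(\alpha-\mathbf 1_W)}\big\rangle .$$
Put $O=\{h:\alpha_h=0\}$ and $S=\{h:\alpha_h>a_h+(i-1)b_h\}$. The set $S$ is nonempty. Call $\alpha$ *critical* if $\alpha_h=a_h+1+(i-1)b_h$ for all $h\in S$. Then
$$\lambda(\alpha-\mathbf 1_W)=[W\cap O\ne\emptyset],\qquad\varepsilon(\alpha-\mathbf 1_W)=i-[\alpha\text{ is critical and }S\subset W].$$

We use two facts about cubes of dimension $k\ge1$.

(a) If all edges in one direction are identities, the cube is acyclic.

(b) Take a constant cube with value $N$, and replace its bottom vertex by $N'$ using a map $N\to N'$. The result is, naturally in this map, the direct sum of a contractible complex and $N\to N'$ in degrees $1,0$. Dually, replacing the top vertex using $N''\to N$ gives this two-term complex in degrees $k,k-1$. If $k\ge2$ and both replacements are made, one gets the direct sum of the two.

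Fact (b) follows by splitting the Koszul complex of $(1,\dots,1)$ over $K$ into complexes $K\xrightarrow{\sim}K$. For $k\ge2$ the top and bottom degrees lie in different summands.

*Case 1: $\alpha$ is not critical.* By (a) the strand is acyclic unless $O=[m]$. In that case $\alpha=0$, and (b) gives $C_0$.

*Case 2: $\alpha$ is critical and $i\ge1$.* Here $S\cap O=\emptyset$, and by (a) the strand is acyclic unless $O=[m]\setminus S$. If $S=[m]$, reducedness forces $i=1$ and $\alpha=a+\mathbf 1$, and (b) gives $C_\infty$. If $S\ne[m]$, then $t^{|S|}x^\alpha$ is a summand of $E_i$, and every summand arises once in this way. Applying (b) in the directions $O$ and then in the directions $S$ gives the shifted copy of $C_i$.

*Case 3: $\alpha$ is critical and $i=0$.* Any $h$ with $a_h<b_h$ lies in $S\cap O$. So the families $\{W\cap O=\emptyset\}$ and $\{W\supset S\}$ are disjoint. The cube carries $N_0$ on these families and $N_1$ elsewhere.

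The first family is a subcomplex, and it is acyclic if $O\ne[m]$. In that case we may replace $N_0$ by $N_1$ on it, and $\iota$ by the identity: the old and new cubes are quasi-isomorphic to the same quotient. Dually, the second family is a quotient complex, and if $S\ne[m]$ we may replace $N_0$ by $N_1$ on it, and $\pi$ by the identity. Now (a) and (b) give a summand $C_0$ if $O=[m]$, that is $\alpha=0$; a summand $C_\infty$ if $S=[m]$, that is $\alpha=a+\mathbf 1-b$; and nothing else.

Finally, $\alpha=0$ falls under Case 1 or Case 3. The reduced representative of $a+\mathbf 1$ is $a+\mathbf 1$ or $a+\mathbf 1-b$, and it is critical with $S=[m]$. Hence $C_0$ and $C_\infty$ each occur exactly once. ∎

**Proof of Theorem A.** By Lemma 1, $A_F=\Phi N$ with $N_i=T[u]/I_i$. In this ladder $\pi$ is surjective and $\iota$ is injective. So each complex in Lemma 2 has homology in only one degree:

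- for $C_0$ it is $A_H/uA_H$, in degree $0$;
- for $C_\infty$ it is $(0:_{A_H}u)\langle\xi\rangle$, in degree $m$;
- for $C_i$ it is in degree $0$, and $(f,f')\mapsto f-uf'$ identifies it with $M_i$.

Each complex is therefore quasi-isomorphic to its homology. Tensoring with the Koszul complex of $z$ gives the formula.

Since $m\ge2$, the coefficient of $t$ gives
$$\mu(F)=\dim\operatorname{Tor}_1^T(A_H/uA_H,K)+m\sum_i\dim (M_i\otimes_TK).$$
The first term is at least $n$, with equality exactly when $A_H/uA_H$ is a complete intersection. The dimension of $M_i$ is the number of Jordan blocks of $u$ of size $i$. So the sum is at least $1$, and it can equal $1$ only if all blocks have the same size $i$. Conversely, in that case $I_i=(1)$ and $I_{i-1}=I_0+(u)$, so $M_i=A_H/uA_H$ is cyclic and the sum equals $1$. ∎

## 3. Short relations of a binary form

Let $H$ and $I$ be as in Theorem B. For $(k,l)\in\mathbb N^2$ put
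$$I_{kl}=I:u^kv^l=\operatorname{Ann}(u^kv^l\circ H),\qquad\sigma(k,l)=D+2-k-l.$$
Let $r(k,l)$ be the least degree of a nonzero form in $I_{kl}$, and put $G(k,l)=\sigma(k,l)-2r(k,l)$.

We use the classical fact that the annihilator of a nonzero binary form of degree $D'$ is generated by two coprime forms whose degrees add up to $D'+2$ (see [IK, §1.3]). So either $I_{kl}=(1)$, or $I_{kl}$ has two coprime generators with degree sum $\sigma(k,l)$. We obtain three properties.

- **(F1)** The colength of $I_{kl}$ is $(\sigma^2-G^2)/4$. Also, $G<0$ only if $\sigma<0$.
- **(F2)** If $f,f'\in I_{kl}$ are nonzero forms with $\deg f+\deg f'<\sigma(k,l)$, then $\gcd(f,f')\in I_{kl}$. Indeed, both are multiples of the generator of smaller degree.
- **(F3)** $G$ changes by $\pm1$ between adjacent points of $\mathbb N^2$. This follows from $I_{kl}\subset I_{k+1,l}$, from $uI_{k+1,l}\subset I_{kl}$, and from their analogues for $v$.

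For $\rho\in\mathcal R$ write $\delta=|k-i|+|l-j|$, and let $\Delta_\rho=\{(k,l)\in\mathbb N^2:\delta<g\}$.

**Lemma 3.** *(a) If $\rho\in\mathcal R$ and $\delta\le g$, then $f=u^{(i-k)_+}v^{(j-l)_+}w$ is a form of least degree in $I_{kl}$, and $G(k,l)=g-\delta$.*

*(b) The map $\rho\mapsto\Delta_\rho$ is a bijection from $\mathcal R$ onto the set of connected components of $\{G>0\}$ in the grid $\mathbb N^2$.*

*Proof.* (a) Clearly $f\in I_{kl}$, and a direct computation gives
$$\sigma(k,l)-2\deg f=g-\delta.\tag{4}$$
Suppose that $I_{kl}$ contains a nonzero form $f'$ of smaller degree. By (4) and (F2) we may assume that $f'$ is a proper divisor of $f$.

The forms $w$ and $u^{(k-i)_+}v^{(l-j)_+}f'$ lie in $I_{ij}$. Their degree sum is less than $2r+\delta\le\sigma(i,j)$, so their gcd lies in $I_{ij}$. The minimality of $\rho$ gives $w\mid f'$.

By symmetry we may therefore assume that $k<i$ and $f'\mid f/u$. Then $v^{(l-j)_+}w\in I_{i-1,j}$. Also $uw\in I_{i-1,j}$. Since $|l-j|\le g-1$, the degree sum of these two forms is at most $2r+g<\sigma(i-1,j)$. So $w\in I_{i-1,j}$ by (F2), which contradicts the minimality of $\rho$.

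(b) By (a), $\Delta_\rho$ is a component of $\{G>0\}$. It determines $\rho$: the point $(i,j)$ is the unique maximum of $G$ on it, and $w$ is the unique form of least degree in $I_{ij}$ up to scalars.

Conversely, let $G(k,l)>0$ and let $f'$ have least degree in $I_{kl}$. Choose a divisor $\rho=u^iv^jw$ of $u^kv^lf'$ that lies in $I$ and is minimal under divisibility. The corresponding $f$ lies in $I_{kl}$ and divides $f'$, so it has the same degree. By (4), $g-\delta=G(k,l)>0$. Hence $\rho\in\mathcal R$ and $(k,l)\in\Delta_\rho$. ∎

For $k\ge1$ consider the ladder in the index $l$ given by
$$N^k_l=I_{kl}/(I_{k-1,l}+uI_{k+1,l}),$$
with $\pi$ induced by inclusion and $\iota$ by multiplication by $v$. For $\rho\in\mathcal R$, let $L_\rho$ be the ladder whose $l$-th term has basis
$$v^hw,\qquad (j-l)_+\le h<g-(l-j)_+ .$$
Its maps are $\pi(v^hw)=v^hw$ and $\iota(v^hw)=v^{h+1}w$, where elements beyond the upper bound are zero. The $l$-th term has dimension $(g-|l-j|)_+$.

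**Lemma 4.** *For $k\ge1$ we have $N^k\cong\bigoplus_{\rho\in\mathcal R,\ i=k}L_\rho$.*

*Proof.* The sequence
$$0\to I_{k+1,l}/I_{kl}\xrightarrow{\ u\ }I_{kl}/I_{k-1,l}\to N^k_l\to0$$
is exact. So $\dim N^k_l$ is the second difference in $k$ of the colengths. Write $G=G(k,l)$ and $G_\pm=G(k\pm1,l)$. Then (F1) and (F3) give
$$\dim N^k_l=\tfrac12\,G\,(2G-G_+-G_-).$$
This vanishes if $G=0$. If $G<0$, then $I_{k-1,l}=(1)$, so again $N^k_l=0$. If $(k,l)\in\Delta_\rho$, then Lemma 3(a) shows that the dimension is $G=g-|l-j|$ when $k=i$, and $0$ otherwise.

Let $k=i$, $(i,l)\in\Delta_\rho$ and $f=v^{(j-l)_+}w$. Suppose that $v^hf$ vanishes in $N^i_l$ for some $0\le h<G$. Then $I_{i-1,l}$ contains a form $f'$ of degree $\deg f+h$ that is not divisible by $u$. It also contains $uf$, and
$$\deg f'+\deg(uf)<2\deg f+G+1=\sigma(i-1,l).$$
By (F2), a proper divisor of $uf$ lies in $I_{i-1,l}$. This contradicts Lemma 3(a).

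So the $v^hf$ with $0\le h<G$ are nonzero. They have different degrees, so they form a basis of $N^i_l$, and the $v^hf$ with $h\ge G$ vanish. Distinct sets $\Delta_\rho$ are not adjacent, so the ladder splits as stated. ∎

We also need the ladder $N^0_l=K[u,v]/(I_{0l}+(u))=K[v]/(v^{d_l})$. By the definitions of $d$ and $\kappa$, we have $d_0=d$ and $d_1=d-1+\kappa$. Reduction modulo $u$ identifies $I/uI_{10}$ with $(v^{d})\subset K[v]$, and sends $vI_{01}$ onto $(v^{d_1+1})$. Hence
$$\kappa=\dim_K I/(uI_{10}+vI_{01}),\tag{5}$$
and $f_0$ spans this quotient. In particular, $\kappa$ is symmetric in $u$ and $v$.

## 4. Proof of Theorem B

Let $\Psi$ be the functor of §2 for the data $(y,e,c)$. Put $H'=Y^cH(U,Y^e)$ and $A=A_{H'}$, so that $F=X^aH'(X^b,Y)$. Lemma 1, applied to $u^k\circ H'$, gives
$$I'_k:=\operatorname{Ann}H':u^k=\Psi(I_{k\bullet})=\sum_lQ_lI_{kl}.$$
By the exactness of $\Psi$ and Lemma 4, we have $A/uA=\Psi N^0$ and $M_k=\bigoplus_{i=k}\Psi L_\rho$. Theorem A now gives
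$$\mathcal B(A_F)=\mathcal B(\Psi N^0)+\sum_{\rho:\ i>0}E_i\,\mathcal B(\Psi L_\rho)+t^m\xi\,\mathcal B(0:_Au).\tag{6}$$

The algebra $A$ is Gorenstein with socle in degree $y^cs^D$. Hence $0:_Au\cong\operatorname{Hom}_K(A/uA,K)\langle y^cs^D\rangle$. By the self-duality of the Koszul complex,
$$\mathcal B(0:_Au)\text{ is obtained from }\mathcal B(\Psi N^0)\text{ by }t^k\gamma\mapsto t^{n-k}\eta s^D\gamma^{-1}.\tag{7}$$

Let $\mathfrak m=(x,y)$. Since $m\ge2$, we have
$$P_{k+1}\subset\mathfrak mP_k,\qquad uP_k\subset\mathfrak mP_{k+1}\qquad(k\ge0).\tag{8}$$
For $k=0$ the second inclusion uses an index $h$ with $a_h<b_h$.

The least powers of $u$ and of $v$ that lie in $I$ have degree at most $D+1$, so they are short relations. It follows that each list of generators in Theorem B generates an $\mathfrak m$-primary ideal. By Nakayama's lemma, it therefore suffices to prove generation modulo $\mathfrak m\operatorname{Ann}F$.

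### The case $n\ge2$

**Step 1: the modules $\Psi L_\rho$.** Apply Lemma 2 to $\Psi$, with $T=K$.

Let $l\ge1$ and $l\ne j$. The first map of $C_l$ is injective and the second is surjective. So the homology lies in degree $0$, and its dimension is the second difference of $(g-|l-j|)_+$. It is nonzero only in two cases. For $l=j+g$ it is $Kw$, of degree $s^r$. For $l=j-g\ge1$ it is $Kv^{g-1}w\langle s\rangle$, of degree $s^{r+g}$.

If $j\ge1$, the complex $C_j$ has homology $Kw$ in degree $-1$ and $Kv^{g-1}w\langle s\rangle$ in degree $1$. Its Euler characteristic shows that there is no homology in degree $0$.

For $C_0$ and $C_\infty$ there are three possibilities.

- If $j=0$, the only homology is the cokernel $Kw$ of $C_0$ and the kernel $Kv^{g-1}w\langle\eta\rangle$ of $C_\infty$.
- If $1\le j\le g$, the only homology is the kernel $Kv^{g-1}w\langle s\rangle$ of $C_0$ and the cokernel $Kv^{j-1}w\langle\eta\rangle$ of $C_\infty$.
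- If $j>g$, both complexes are zero.

Thus $s^{-r}\mathcal B(\Psi L_\rho)$ equals $1+t^n\eta s^{g-1}+E'_g$ if $j=0$. If $j>0$, it equals
$$(t^{-1}+ts^g)E'_j+E'_{j+g}+[j>g]\,s^gE'_{j-g}+[j\le g]\,(ts^g+t^{n-1}\eta s^{j-1}).$$

**Step 2: formula (2).** The group $\Gamma$ maps onto $\mathbb Z^m/\mathbb Zb$. Call a degree *$x$-outer* if its image is the class of $0$ or of $a+\mathbf 1$, and *$x$-inner* otherwise. Define *$y$-outer* and *$y$-inner* in the same way.

Every monomial $x^\alpha$ of $E_i$ is $x$-inner. Indeed, $\alpha$ has both zero and positive entries, and $\alpha-a-\mathbf 1$ has both negative and nonnegative entries, so neither vector is a multiple of $b$. The first and last terms of (6) are $x$-outer. Hence the $x$-inner part of $\mathcal B(A_F)$ is the middle sum in (6). By Step 1, this is the sum of all terms of (2) that contain a factor $E_i$.

Exchanging the roles of $x$ and $y$ computes the $y$-inner part. Its $x$-outer terms are exactly the terms of (2) that contain a factor $E'_j$ and no factor $E_i$.

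It remains to find the part that is outer for both $x$ and $y$. By Lemma 2, the $y$-outer part of $\mathcal B(\Psi N^0)$ comes from the complexes $C_0$ and $C_\infty$ of $N^0$. Since $d_1=d-1+\kappa$, it equals
$$1+\kappa\,ts^d+(1-\kappa)\,t^n\eta s^{d-1}.$$
The substitution (7) preserves $y$-outer and $y$-inner degrees. So (6) and (7) give the remaining terms of (2).

**Step 3: formula (3).** Among the $\rho$ with $i,j>0$, let $\nu'_x$ count those with $j\le g$, and let $\nu'_y$ count those with $i\le g$. All these counts depend only on $H$, so to compare them we may take $m=n=2$. Setting $t=-1$ and all variables equal to $1$ in (2) gives
$$0=\beta_F(-1)=4(1-\kappa-\nu_y+\nu'_y).$$
Thus $\nu'_y=\nu_y-1+\kappa$, and by symmetry $\nu'_x=\nu_x-1+\kappa$. For arbitrary $m,n\ge2$, formula (2) now specializes to (3). The coefficient of $t$ is the stated value of $\mu(F)$.

**Step 4: generators.** We have $\operatorname{Ann}F=\sum_{k,l}P_kQ_lI_{kl}$. By (8) and its analogue for $Q_l$, modulo $\mathfrak m\operatorname{Ann}F$ we may replace $I_{kl}$ by lifts of a spanning set of
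$$I_{kl}/(I_{k-1,l}+uI_{k+1,l}+I_{k,l-1}+vI_{k,l+1}),$$
where terms with a negative index are omitted.

For $k\ge1$, Lemma 4 shows that this quotient is $Kw$ if $(k,l)=(i,j)$ for some $\rho\in\mathcal R$, and is zero otherwise. The same holds for $l\ge1$ by symmetry. For $k=l=0$ it is the quotient in (5). So the listed elements generate. There are $\mu(F)$ of them, so they generate minimally.

### The case $n=1$

The reduced exponents are $0\le\alpha<e$, and $\varepsilon(\alpha)=[\alpha>c]$. Hence $\Psi N^0$ is a quotient of $K[y]$ of length $(c+1)d_0+(e-c-1)d_1=d'$. Listing the basis elements $y^\alpha v^hw=y^{\alpha+he}w$ shows that
$$\Psi L_\rho\cong\big((y^\theta)/(y^{\theta'})\big)\langle s^r\rangle\ \text{ if }\theta<\theta',\qquad\Psi L_\rho=0\ \text{ otherwise}.$$
The formula for $\mathcal B(A_F)$ follows from (6) and (7).

By (8), the ideal $\operatorname{Ann}F=\sum_kP_kI'_k$ is generated modulo $\mathfrak m\operatorname{Ann}F$ by a lift of a generator of $I'_0/uI'_1\cong(y^{d'})$, together with $P_k$ times lifts of generators of $M_k$ for $k\geq 1$. We may take these lifts to be $f$ and the $y^\theta w$. This gives $1+m|\mathcal R'|=\mu(F)$ generators. ∎

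## 5. Proofs of the corollaries

**Proof of Corollary C.** Here $H=U^pV^q(U-\zeta V)$. We claim that
$$I=(v^{q+2},\,u^{p-q}w_{q+1})\ \text{ if }p\ge q,\qquad I=(u^{p+2},\,v^{q-p}w_{p+1})\ \text{ if }p\le q.\tag{9}$$
In each case the two forms annihilate $H$, the second by telescoping. They are coprime and their degrees add up to $D+2$. A surjection of graded Artinian Gorenstein algebras with the same socle degree is an isomorphism, so (9) holds. The values of $d$ and $\kappa$ follow.

The minimal monomials in $I$ are $u^{p+2}$, $v^{q+2}$ and $u^{p+1}v^{q+1}$. They have degree at most $D+1$, so they are the short relations with $r=0$.

Let $\rho\in\mathcal R$ have $r\ge1$. Then $w$ is the unique form of least degree in $I_{ij}$, so $I_{ij}$ is not a monomial ideal. Hence $i\le p$, $j\le q$ and $u^iv^j\circ H=U^{p-i}V^{q-j}(U-\zeta V)$. Applying (9) to this form gives $p-i=q-j=r-1$ and $w=w_r$.

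Conversely, let $1\le r\le\min(p,q)+1$. At the point $(p+1-r,q+1-r)$, (9) shows that $G=1$ and that the form of least degree is $w_r$. By Lemma 3 some short relation has $w=w_r$, and by the previous paragraph it is the one listed.

The remaining assertions follow from Theorem B. For $n=1$, note that the relations $u^{p+1-r}v^{q+1-r}w_r$ have $g=1$. So $\mathcal R'$ consists of $u^{p+2}$, the relation with $r=q+1$ if $p>q$, and the relation with $r=q$ if $p\ge q$ and $c+1<e$. ∎

**Proof of Corollary D.** Let $n\ge2$. Since $\nu_x,\nu_y\ge1$, Theorem B shows that $\mu(F)=m+n$ only if $\operatorname{Ann}F$ is generated by powers of the variables. In that case $F$ generates the same inverse system as a monomial, so one term of $F$ is divisible by all the others. This is impossible in (1) when there are at least two terms.

Let $n=1$, $H'=U^\ell Y^\gamma\varphi(Y^e/U)$ and $A=A_{H'}$. The ring $A/uA$ is a quotient of $K[y]$, hence a complete intersection. The largest Jordan blocks of $u$ have size $\ell+1$. Since $u^\ell\circ H'=Y^\gamma$, there are $\dim u^\ell A=\gamma+1$ of them. By Theorem A, $A_F$ is a complete intersection if and only if $\dim A/uA\le\gamma+1$, that is, if and only if $y^{\gamma+1}\in\operatorname{Ann}H'+(u)$.

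The polynomial $H'$ is homogeneous for $\deg u=e$ and $\deg y=1$. So this condition says that some
$$f=\sum_{0\le k\le(\gamma+1)/e}\chi_k\,u^ky^{\gamma+1-ke},\qquad\chi_0=1,$$
annihilates $H'$. Put $\chi=\sum\chi_k\tau^k$, and let $(\chi\varphi)_k$ be the coefficient of $\tau^k$ in $\chi\varphi$. Then
$$f\circ H'=\sum_{k=1}^{\ell}(\chi\varphi)_k\,U^{\ell-k}Y^{ke-1}.$$
This vanishes if and only if $\chi\equiv1/\varphi\pmod{\tau^{\ell+1}}$, which proves the criterion.

When the criterion holds, take $\chi_k=\psi_k$. Comparing lengths gives $\operatorname{Ann}H'=(u^{\ell+1},f)$, so $I'_k=(u^{(\ell+1-k)_+},f)$. Lemma 1 and (8) then give $\operatorname{Ann}F=P_{\ell+1}+(f)$.

For the last assertion we use two known results in characteristic $0$. Standard graded Artinian algebras in two variables have the strong Lefschetz property [HMNW]. The property passes from a graded Artinian Gorenstein algebra $A$ to $A[z]/(f)$ when $f$ is homogeneous and monic in $z$ [HW1]. By the classification just proved, every complete intersection in question arises from $K$, or from an algebra in two variables, by a sequence of such extensions. ∎

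## 6. Proof of Theorem E

Suppose that $F$ is homogeneous with collinear support. Then either $F$ has the form in Theorem A, with any discarded variables included among the $Z$'s, or $A_F$ is a complete intersection. A graded Artinian complete intersection is a doubling of the ring obtained by omitting one of its equations.

So let $F=X^aH(X^b,Z)$ with $m\ge2$. Number the variables so that $a_2<b_2$.

Let $R'=R[x_1^{-1}]$ act on $K[X_1^{\pm1},X_2,\dots,X_m,Z]$ as follows: $x_1$ acts as multiplication by $X_1^{-1}$, and the other variables act by contraction. Denote this action by $*$. For $f\in R$, the polynomial $f\circ F$ is obtained from $f*F$ by deleting the terms with negative $X_1$-exponent.

Put $C=R'/\{f:f*F=0\}$, and let $V=R/J$ be the image of $R$ in $C$. All variables other than $x_1$ are nilpotent in $C$. So $C=C^\circ[x_1^{\pm1}]$, where the degree-zero part $C^\circ$ is Artinian and local. The pairing
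$$\langle f,f'\rangle=\text{constant term of }ff'*F$$
is perfect between degrees $k$ and $\deg F-k$ of $C$, because every coefficient of $f*F$ is obtained by pairing $f$ with a monomial of $R'$. Since $x_1$ is a unit, it follows that $C^\circ$ is Gorenstein.

The element $x_1$ is a nonzerodivisor on $V$, and $V[x_1^{-1}]=C$. Therefore $V$ is Cohen–Macaulay of dimension one and generically Gorenstein, and $H^1_{\mathfrak m}(V)=C/V$ for the irrelevant ideal $\mathfrak m$. The canonical module $\omega_V$ is the graded dual of $H^1_{\mathfrak m}(V)$, so
$$V^\perp\cong\omega_V(-\deg F).$$
An element $f$ lies in $V^\perp$ exactly when every term of $f*F$ has negative $X_1$-exponent. Thus $V\cap V^\perp=\operatorname{Ann}F/J$. It remains to prove that $V^\perp\subset V$.

Write a representative of an element of $V^\perp$ as $\sum_\alpha x^\alpha f_\alpha(u,z)$, where $\alpha\in\mathbb Z\times\mathbb N^{m-1}$ and $(\alpha_2,\dots,\alpha_m)\not\ge(b_2,\dots,b_m)$. These $\alpha$ lie in different classes modulo $b$, so each summand represents an element of $V^\perp$.

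If $\alpha_1\ge0$, the summand lies in $R$. Suppose that $\alpha_1<0$. Any term of $x^\alpha f_\alpha*F$ has $X$-exponent $a-\alpha+kb$ for some $k\in\mathbb Z$. The second entry of this vector is nonnegative and $a_2<b_2$, so $k\ge0$. Its first entry is then positive, which is impossible for an element of $V^\perp$. So the summand is zero in $C$.

Hence $V^\perp=\operatorname{Ann}F/J$, and the sequence $0\to\omega_V(-\deg F)\to V\to A_F\to0$ is exact. ∎
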